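\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath}
\usepackage{booktabs}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Wone}{\mathsf{W}[1]}

\begin{document}

\title{Release Dates and the Limits of Fixed-Parameter Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Many classical scheduling problems become fixed-parameter tractable when processing times and weights are small or take few values. Mnich and Wiese asked in 2013 whether this extends to two basic problems with release dates: makespan on identical machines, and weighted flow time.

\quad We answer both questions in the negative. Makespan with release dates is strongly $\NP$-hard with only \emph{two} processing times, $p$ and $p+1$. It is also $\Wone$-hard for the largest processing time $p_{\max}$, and the running time $n^{O(p_{\max})}$ is optimal under the Exponential Time Hypothesis. Weighted flow time on one machine is strongly $\NP$-hard when either the processing times or the weights are bounded by a constant, and $\Wone$-hard when both bounds are parameters. We complement this with an algorithm whose exponent depends only on the number of ties among the Smith ratios of the job types, and we show that this exponent is optimal up to a constant factor. In particular, non-preemptive total flow time is fixed-parameter tractable for $p_{\max}$.

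\quad Together with earlier work, these results classify all 32 standard non-preemptive problems on one machine and on identical machines, parameterized by the largest processing time and weight.
\end{abstract}

\section{Introduction}

Most $\NP$-hardness proofs in scheduling encode a partition problem in the processing times of the jobs. They say little about instances in which the jobs are short or come in a few standard lengths. Parameterized complexity gives a way to study such instances. A problem is \emph{fixed-parameter tractable} ($\FPT$) for a parameter $k$ if it can be solved in time $f(k)\cdot n^{O(1)}$, and a $\Wone$-hard problem has no such algorithm unless $\FPT=\Wone$.

Mnich and Wiese~\cite{MW} proposed to take as parameter the largest numeric value in the instance, or the number of distinct values. They showed, among other things, that makespan minimization on identical machines, $P||C_{\max}$, is $\FPT$ for the largest processing time $p_{\max}$. The approach has since been carried to other machine models and to weighted completion time~\cite{KK}. By now $P||C_{\max}$ is known to be $\FPT$ even for the number of distinct processing times~\cite{GR,KoKu}.

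The makespan and completion time algorithms use that there are few job types and that jobs of one type are interchangeable. With release dates or due dates, jobs of one type are no longer interchangeable, although they can still be processed in a fixed order. It was open whether this weaker structure suffices. The first two questions in~\cite{MW} are of this kind. Is weighted flow time $\FPT$ for the largest processing time and the largest weight? Does the makespan algorithm extend to release dates? In this paper we settle both, and we determine which of the other standard objectives are tractable.

\subsection{Our Contributions}

Section~\ref{sec:makespan} treats $P|r_j|C_{\max}$. A simple dynamic program solves it in time $n^{O(p_{\max})}$. We prove that the problem is $\Wone$-hard for $p_{\max}$, and that time $f(p_{\max})\cdot n^{o(p_{\max})}$ would refute the Exponential Time Hypothesis (ETH). The reduction stores a large number in the stock of waiting jobs of each length, and it uses one further waiting job to keep a decision consistent over a long period. We then show that the problem is strongly $\NP$-hard with two processing times. With one processing time it is solvable in polynomial time~\cite{Simons}, so this threshold is exact. Thus, unless $\mathsf P=\NP$, none of the algorithms for two or more job lengths~\cite{MSS,GR,KoKu} extends to release dates.

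Section~\ref{sec:flow} treats weighted flow time $\sum w_jF_j$ on one machine, where $F_j=C_j-r_j$. All results there hold both with and without preemption. The \emph{type} of a job is the pair $(p_j,w_j)$, and its \emph{density}, or Smith ratio, is $w_j/p_j$. Define the number of \emph{ties} of an instance as
\[
\tau:=(\text{number of distinct types})-(\text{number of distinct densities}).
\]
We give an algorithm with running time $f(p_{\max},w_{\max})\cdot n^{\tau+3}$. It rests on a proximity lemma: an optimal schedule never falls more than logarithmically behind the rule that serves the highest density first. For unit weights we have $\tau=0$, so the strongly $\NP$-hard problem $1|r_j|\sum C_j$ is $\FPT$ for $p_{\max}$. In general the ties cannot be removed from the exponent. The problem is $\Wone$-hard for $p_{\max}+w_{\max}$, and ETH excludes an exponent $o(\tau)$. If only the processing times or only the weights are bounded, the problem is even strongly $\NP$-hard. Here the reduction perturbs the densities so that the waiting jobs behave like stacks.

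Finally, Section~\ref{sec:class} considers the eight standard objectives, on one machine or on identical machines, with or without release dates. For parameter $p_{\max}+w_{\max}$, twelve of these 32 non-preemptive problems are $\FPT$ and twenty are $\Wone$-hard. Eleven of the cases are supplied by this paper. Table~\ref{tab:results} lists the main results.

\begin{table}[t]
\centering
\setlength{\tabcolsep}{7pt}
\begin{tabular}{lll}
\toprule
Problem & Parameter or restriction & Result\\
\midrule
$P|r_j|C_{\max}$ & $p_{\max}$ & $\Wone$-hard; exponent $\Theta(p_{\max})$ under ETH\\
$P|r_j|C_{\max}$ & $p_j\in\{p,p+1\}$ & strongly $\NP$-hard\\
$1|r_j|\sum F_j$ & $p_{\max}$ & $\FPT$\\
$1|r_j,(pmtn)|\sum w_jF_j$ & $p_{\max}$ and $w_{\max}$ & $\Wone$-hard; exponent $\Theta(\tau+1)$ under ETH\\
$1|r_j,(pmtn)|\sum w_jF_j$ & $p_{\max}\le 47$ & strongly $\NP$-hard\\
$1|r_j,(pmtn)|\sum w_jF_j$ & $w_{\max}\le 47$ & strongly $\NP$-hard\\
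\bottomrule
\end{tabular}
\medskip
\caption{Main results.}
\label{tab:results}
\end{table}

\subsection{Related Work}

\textbf{Scheduling.} McCormick et al.~\cite{MSS} solved $P||C_{\max}$ with two processing times in polynomial time even when multiplicities are encoded in binary. Goemans and Rothvo{\ss}~\cite{GR} did so for any constant number of processing times. The hardness result closest to ours is due to Elffers and de Weerdt~\cite{EW}: with \emph{both} release dates and deadlines, feasibility on one machine is $\NP$-complete for any two fixed lengths $p>q>1$. That problem is easy if either kind of date is dropped. Carrying a bit by a pair of jobs, one of which stays pending, is a device of their proof that we also use.

Labetoulle et al.~\cite{LLLR} proved that preemptive weighted flow time is strongly $\NP$-hard, with unbounded processing times and weights. From that proof and from those for weighted tardiness~\cite{Lawler77,LRB} we take the idea of letting jobs with $w_j=p_j$ fill the gaps between denser jobs. The problem has a polynomial time approximation scheme, due to Armbruster, Rohwedder and Wiese~\cite{ARW}. Without preemption, even unweighted flow time is strongly $\NP$-hard~\cite{LRB}, and hard to approximate within $n^{1/2-\epsilon}$~\cite{KTW}.

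\medskip\noindent
\textbf{Fixed-Parameter Tractability.} Knop and Kouteck\'y~\cite{KK} extended the makespan result of~\cite{MW} by means of $n$-fold integer programming. Koana and Kumabe~\cite{KoKu} recently proved that bin packing, and hence $P||C_{\max}$, is $\FPT$ for the number of distinct sizes. Mnich and van Bevern~\cite{MvB} survey the area.

Known lower bounds for related problems need large numbers or additional constraints. The weighted number of tardy jobs is $\Wone$-hard for the number of distinct processing times or weights~\cite{HH}, but it is $\FPT$ for $p_{\max}$~\cite{LM}. Tardy jobs with release dates are studied in~\cite{HM,KMM}. The question in~\cite{MW} about precedence constraints was answered negatively by van Bevern et al.~\cite{vB}. Our parameterized reductions start from bin packing with few bins~\cite{JKMS,BDW}; the reduction in~\cite{BDW} also synchronizes bins by pairs of auxiliary items.

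\section{Minimizing the Makespan with Release Dates}
\label{sec:makespan}

In $P|r_j|C_{\max}$ we must schedule $n$ jobs without preemption on $m$ identical machines, so that no job $j$ starts before $r_j$ and the last job finishes as early as possible. By reversing time, makespan $T$ is achievable if and only if the same jobs, all released at time zero, can meet the deadlines $d_j=T-r_j$. We use both forms.

Throughout the paper all data are integers, and processing times and weights are positive. Any schedule can be made to switch jobs only at integer times without increasing a completion time. Without preemption, shift the jobs to the left. With preemption on one machine, run Earliest-Deadline-First with the given completion times as deadlines.

\subsection{Parameter Maximum Processing Time}

We begin with the upper bound.

\begin{lemma}\label{lem:xp}
$P|r_j|C_{\max}$ can be solved with $n^{O(p_{\max})}$ arithmetic operations.
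\end{lemma}
\begin{proof}
Assume $m\le n$. We try all $T$ between $\max_j r_j$ and $\max_j r_j+np_{\max}$ and use the deadline form. We may assume that all jobs finish by time $np_{\max}$ and that jobs of equal length start in order of their deadlines. A state at time $t$ records how many jobs of each length have started, and how many machines have each possible remaining processing time. A transition chooses how many jobs of each length start at time $t$, and checks their deadlines and the number of free machines. There are at most $(n+1)^{3p_{\max}}$ transitions for each $t$.\qed
\end{proof}

For the lower bound we use an intermediate problem, which returns in Section~\ref{sec:flow}. An instance of \textsc{Bin Filling} has bins $1,\dots,N$ with capacities $g_1,\dots,g_N$, and items of total size $\sum_\ell g_\ell$. Each item is \emph{released} at some bin and may be put only into that bin or a later one. A \emph{filling} is an assignment of the items in which every bin is exactly full. We reduce from the following problem.

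\begin{theorem}[\cite{JKMS,BDW}]\label{thm:bp}
Given positive integers $a_1,\dots,a_\nu$ in unary with sum $kQ$, deciding whether they can be partitioned into $k$ parts of sum $Q$ is $\Wone$-hard for parameter $k$. Under ETH it cannot be decided in time $f(k)\cdot Q^{o(k)}$ for any function $f$.
\end{theorem}

The cited results concern packing into $k$ bins of capacity $Q$. Adding items of size one gives the form above.

\begin{lemma}\label{lem:core}
An instance of the problem in Theorem~\ref{thm:bp} can be transformed in polynomial time into an equivalent instance of \textsc{Bin Filling} with $N\le 4k^2Q$ bins and $4N$ items, in which all bins have the same capacity $g=O(k)$.
\end{lemma}
\begin{proof}
We use \emph{channels} $0,1,\dots,k+1$, with signs $\delta(c)=1$ for $c\le k$ and $\delta(k+1)=-1$. For $i\in\{1,\dots,\nu\}$ and $b\in\{1,\dots,k\}$, \emph{phase} $(i,b)$ is the sequence of channels
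\[
0,\ \underbrace{b,\,k+1,\ \dots,\ b,\,k+1}_{a_i\text{ pairs}},\ k+1 .
\]
This phase will decide whether $a_i$ goes into part $b$. Concatenate all phases in lexicographic order to a sequence $c_1,\dots,c_N$, where $N=2k(kQ+\nu)$. Let $h_\ell:=\delta(c_1)+\dots+\delta(c_\ell)$. Then $h_\ell\in\{0,1,2\}$, and $h_\ell=0$ exactly if $\ell=0$ or $\ell$ ends a phase.

Let $W:=10(k+2)$. Every item has a \emph{kind} in $\{0,1,2,3\}$ and a \emph{value} in $\{0,\dots,W\}$.
\begin{itemize}
\item \emph{Tokens.} For $0<\ell<N$ there are two $\ell$-tokens, with values $0$ and $h_\ell$. There is one $0$-token and one $N$-token, both of value $0$. An $\ell$-token has kind $\ell\bmod 2$ and is released at bin $\max\{\ell,1\}$.
\item \emph{Pads.} For each bin $\ell$ there is a pad of kind $2$ and value $W-10c_\ell-h_\ell$, released at bin $\ell$.
\item \emph{Stock items} have kind $3$. A stock item of channel $c$ is either \emph{on}, with value $10c+\delta(c)$, or \emph{off}, with value $10c$. For each $i$, channel $0$ gets one on-item and $k-1$ off-items, released at the first bin of phase $(i,1)$. Each channel $b\in\{1,\dots,k\}$ gets $Q$ on-items and $(k-1)Q$ off-items. Channel $k+1$ gets $kQ+\nu$ on-items and $(k-1)(kQ+\nu)$ off-items. The items of channels $1,\dots,k+1$ are released at bin~$1$.
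\end{itemize}
An item of kind $\kappa$ and value $v$ has size $v+5W(1000+5^\kappa)$, and the capacity is $g:=W+5W\cdot 4156$. Each channel has as many stock items as it has occurrences in $c_1,\dots,c_N$, and the signs of the on-items sum to zero. So there are $N$ items of each kind, their total value is $NW$, and their total size is $Ng$.

Three items are too small to fill a bin, and five are too large. The values of four items sum to at most $4W$. Hence four items fill a bin exactly if and only if their values sum to $W$ and their numbers $5^\kappa$ sum to $156=1+5+25+125$, that is, there is one item of each kind.

Suppose a partition exists. In phase $(i,b)$ let $\sigma:=1$ if $a_i$ is in part $b$, and $\sigma:=0$ otherwise. Into each bin $\ell$ of the phase we put its pad, the remaining $(\ell-1)$-token, an $\ell$-token of value $(1-\sigma)h_\ell$, and a stock item of value $10c_\ell+\sigma\delta(c_\ell)$. The remaining $(\ell-1)$-token has value $\sigma h_{\ell-1}$, so the four values sum to $W$. The stock items are used in exactly the numbers supplied, and none before its release.

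Conversely, consider a filling. By induction on $\ell$, the tokens and pads that are released by bin $\ell$ and not used in earlier bins are pad $\ell$, the $\ell$-tokens, and one $(\ell-1)$-token. Indeed, bin $\ell$ must then take the pad, the $(\ell-1)$-token and one $\ell$-token. Let $u_\ell\in\{0,h_\ell\}$ be the value of the $\ell$-token in bin $\ell+1$, and let $u_N:=0$. The stock item in bin $\ell$ has value
\[
W-(W-10c_\ell-h_\ell)-u_{\ell-1}-(h_\ell-u_\ell)=10c_\ell+u_\ell-u_{\ell-1}.
\]
As $|u_\ell-u_{\ell-1}|\le2$, it belongs to channel $c_\ell$. Thus $u_\ell=u_{\ell-1}+\sigma_\ell\delta(c_\ell)$, where $\sigma_\ell\in\{0,1\}$ indicates whether it is on.

We claim that $\sigma_\ell$ is constant within a phase. At the first bin of the phase, $u_{\ell-1}=h_{\ell-1}=0$, so $u_\ell=\sigma_\ell h_\ell$. At a later bin we have $h_{\ell-1}\neq0$ and, inductively, $u_{\ell-1}=\sigma_{\ell-1}h_{\ell-1}$. If $\sigma_\ell\ne\sigma_{\ell-1}$, then $u_\ell$ equals $h_{\ell-1}$ or $\delta(c_\ell)$. These two numbers are non-zero and sum to $h_\ell$, so neither lies in $\{0,h_\ell\}$, a contradiction. Hence $\sigma_\ell=\sigma_{\ell-1}$ and $u_\ell=\sigma_\ell h_\ell$.

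So each phase uses only on-items or only off-items. By induction on $i$, the phases $(i,1),\dots,(i,k)$ use the $k$ items of channel $0$ released for $i$. Therefore exactly one of them, say $(i,b)$, uses on-items, and we put $a_i$ into part $b$. The sum of part $b$ is the number of on-items of channel $b$, which is $Q$.\qed
\end{proof}

Next we turn bins into machines. Long jobs will force the machines to complete their items one after another.

\begin{lemma}\label{lem:machines}
\textsc{Bin Filling} with $N$ bins of equal capacity $g$ reduces in polynomial time to $P|r_j|C_{\max}$ with $p_{\max}=g+1$.
\end{lemma}
\begin{proof}
We may assume that no item is larger than $g$. Let $L:=g+1$, take $N$ machines, and ask for makespan $T:=NL+g$. An item released at bin $\ell$ becomes a job of the same size with release date $(\ell-1)L$. For each $\ell\in\{1,\dots,N\}$ we add a \emph{batch} of $N$ \emph{long} jobs of length $L$. Of these, $\ell$ are released at time $(\ell-1)L+g$ and the others at time $(\ell-1)L$.

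Given a filling, machine $i$ runs $i-1$ long jobs, then the items of bin $i$, and then $N-i+1$ long jobs. Its $\ell$-th long job starts at $(\ell-1)L+g$ if $i\le\ell$, and at $(\ell-1)L$ otherwise. These are the release dates of batch $\ell$.

Conversely, take a schedule of makespan at most $T$. No machine has room for $N+1$ long jobs, so each runs exactly $N$. The total processing time is $NT$, so no machine is ever idle, and each runs items of total size $g$. The $\ell$-th long job of a machine therefore starts by time $(\ell-1)L+g<\ell L$, before any later batch is released. By induction, the $\ell$-th long jobs of the machines are exactly batch $\ell$. Hence at least $\ell$ machines start their $\ell$-th long job at time $(\ell-1)L+g$. They have finished all their items by then, so they run only items released at bins $1,\dots,\ell$. Numbering the machines by the latest release among their items gives a filling.\qed
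\end{proof}

The two reductions produce $O(k^4Q^2)$ jobs with $p_{\max}=O(k)$. With Theorem~\ref{thm:bp} we obtain the following.

\begin{theorem}\label{thm:makespanW}
$P|r_j|C_{\max}$ is $\Wone$-hard for parameter $p_{\max}$. Under ETH it cannot be solved in time $f(p_{\max})\cdot n^{o(p_{\max})}$ for any function $f$.
\end{theorem}

\subsection{Hardness for Two Processing Times}

Lemma~\ref{lem:xp} gives polynomial time for constant $p_{\max}$. A constant number of distinct processing times is not enough.

\begin{theorem}\label{thm:two}
$P|r_j|C_{\max}$ is strongly $\NP$-hard even if all processing times lie in $\{p,p+1\}$, where $p$ is part of the input.
\end{theorem}

We describe the reduction as a one-player game. There are $m$ counters, initially zero, and a sequence of \emph{rounds} known in advance. A round consists of $m$ \emph{cards} $(\varepsilon,D)$, each with an increment $\varepsilon\in\{0,1\}$ and an integer bound $D\ge0$. In each round the player deals one card to each counter. The counter increases by $\varepsilon$, and its new value must be at most $D$. The player wins by completing all rounds.

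\begin{lemma}\label{lem:game}
Let $p$ exceed all bounds in a game. For each card $(\varepsilon,D)$ of round $r$ create a job of length $p+\varepsilon$ with deadline $rp+D$. These jobs can meet their deadlines on $m$ machines if and only if the game can be won.
\end{lemma}
\begin{proof}
A job of round $r$ has deadline less than $(r+1)p$, so it must be among the first $r$ jobs on its machine. By induction on $r$, the jobs of round $r$ are the $r$-th jobs of the $m$ machines. Without idle time, the $r$-th job of a machine finishes at time $rp$ plus the sum of the increments of its first $r$ jobs. So the deadlines are exactly the rules of the game.\qed
\end{proof}

We reduce from \textsc{Planar Monotone 3-Sat}, which de Berg and Khosravi~\cite{dBK} proved $\NP$-complete. Each clause has at most three literals, all positive or all negative, and the formula is given with a crossing-free drawing. The variables are disjoint intervals on the horizontal axis. Positive clauses are rectangles above the axis, and negative clauses are rectangles below it. Each occurrence of a variable in a clause is a vertical segment between the two.

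Order the positive clauses by decreasing distance from the axis, and the negative clauses by increasing distance. Since there are no crossings, the following holds.
\begin{description}
\item[(P)] No variable of a positive clause lies strictly between two variables of a later positive clause.
\item[(N)] No occurrence in a negative clause lies between two occurrences in an earlier negative clause.
\end{description}
We list the counters from left to right. For each variable we take one counter for each of its negative occurrences, in their order in the drawing, followed by one counter for the variable itself. The counters for occurrences are called \emph{probes}. Let $m$ be the total number of counters.

The game has an opening and a main part. Let $G$ exceed both $m$ and the number of rounds of the main part, which will not depend on $G$. In the opening, for each $i\in\{1,\dots,m\}$ there are $G$ rounds in which $m-i+1$ cards have increment one and all bounds are $mG$. One round with the cards $(0,G),(0,2G),\dots,(0,mG)$ follows. The opening can be completed by always incrementing counters $i,\dots,m$. Moreover, the increments and the final bounds have the same sum. So in any successful play, after renaming the counters, counter $i$ now has value exactly $iG$.

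In the main part we write the value of counter $i$ as $iG+y_i$, so that $0\le y_i<G$. A card has \emph{level} $i$ if its bound lies in $[iG,(i+1)G)$. Unless stated otherwise its bound is $(i+1)G-1$. Counter $i$ can take every card of level above $i$ and none of level below $i$. We use three kinds of rounds.
\begin{itemize}
\item A \emph{check} has one card of each level, with increment zero. Counter $i$ must take the card of level $i$. So a check imposes upper bounds of our choice on any of the $y_i$.
\item The round $\mathsf{add}(a,b,s)$ has $b-a+1$ cards of level $b$, of which $s$ have increment one. For each level outside $[a,b]$ it has one card with increment zero. If $i\le a$ or $i>b$, there are exactly $m-i+1$ cards of level at least $i$, and counters $i,\dots,m$ must take them. So the round increments exactly $s$ counters in $[a,b]$, chosen freely by the player.
\item The round $\mathsf{gate}(a,b)$ is $\mathsf{add}(a,b,1)$, except that the card with increment one has bound $bG+m$. So counter $b$ may be chosen only if $y_b<m$.
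\end{itemize}
The main part has three stages.
\begin{enumerate}
\item For each positive clause in order, let $a$ and $b$ be its first and last variable counters. Play $\mathsf{add}(a,b,1)$ exactly $3m$ times. Then check that $y_i=0$ for all counters other than the variables of this and earlier positive clauses.
\item For each variable counter $b$, and each of its probes $a$ from left to right, play $\mathsf{gate}(a,b)$. Then check that $y_i=0$ for $a<i<b$.
\item For each negative clause in order, let $s$ be its number of literals, and let $a$ and $b$ be its first and last probes. Play $\mathsf{add}(a,b,b-a+2-s)$, which increments all but $s-1$ counters in $[a,b]$. Then check that $y_i\le1$ for the probes of this clause.
\end{enumerate}

\begin{lemma}\label{lem:sat1}
If the formula is satisfiable, then the game can be won.
\end{lemma}
\begin{proof}
In stage 1, give all increments of a clause to one of its true variables. In stage 2, give the increment of $\mathsf{gate}(a,b)$ to $a$ if the variable is true, and to $b$ if it is false. The latter is allowed, because a false variable enters the stage with $y_b=0$ and has fewer than $m$ probes. Now a probe has $y_i=1$ if its variable is true, and $y_i=0$ otherwise.

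By (N), the probes of a negative clause do not change in stage 3 before its turn. We increment one of its probes with $y_i=0$ and spare its other $s-1$ probes. All checks succeed.\qed
\end{proof}

\begin{lemma}\label{lem:sat2}
If the game can be won, then the formula is satisfiable.
\end{lemma}
\begin{proof}
Fix a winning play, and set a variable to true if its counter has $y_i\ge m$ after stage 1. Consider a positive clause. Because of the check, its $3m$ increments go to variables in $[a,b]$ that occur in this or an earlier positive clause. By (P), all such variables occur in this clause. One of them receives at least $m$ increments and is true.

If the variable of $\mathsf{gate}(a,b)$ is true, then $b$ cannot take the increment, and the following check forces $a$ to take it. So all probes of true variables have $y_i\ge1$ after stage 2. In stage 3, each negative clause has a probe that is incremented in its round and still satisfies $y_i\le1$. The variable of this probe is false.\qed
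\end{proof}

The number of rounds and all bounds are polynomial in the size of the formula. Lemmas~\ref{lem:game}--\ref{lem:sat2} and time reversal prove Theorem~\ref{thm:two}.

\section{Minimizing Weighted Flow Time}
\label{sec:flow}

Now there is one machine, and each job has a release date $r_j$, a processing time $p_j$ and a weight $w_j$. We minimize $\sum_j w_j(C_j-r_j)$ or, equivalently, $\sum_j w_jC_j$. Let $\Delta:=\max\{p_{\max},w_{\max}\}$. We treat the preemptive and the non-preemptive problem together.

\subsection{An Algorithm for Few Ties}

Let $P:=\sum_jp_j$. If no job is released in an interval $(r,r+P)$, then an optimal schedule finishes all jobs released by time $r$ no later than $r+P$. Otherwise one of them could be moved to the first idle time after $r$. The instance splits at such intervals. So we may assume that the first release date is $0$ and that optimal schedules end by time $H:=n^2\Delta$.

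We may also assume that jobs of one type are processed one after another in order of release. Redistributing the time slots of a type in this way keeps a schedule feasible and does not increase its cost. Call such a schedule \emph{regular}.

For an integer $t$, the \emph{backlog} $x_a(t)$ of a type $a=(p_a,w_a)$ is the work of that type released strictly before $t$ and not done by time $t$. The weighted flow time of a regular schedule is
\[
\sum_j w_j+\sum_t c(t),\qquad\text{where } c(t):=\sum_a w_a\lceil x_a(t)/p_a\rceil .
\]
Let $\rho_1>\dots>\rho_d$ be the densities and let $\rho_{d+1}:=0$. Then $\rho_1\le\Delta$ and $\rho_q-\rho_{q+1}\ge1/\Delta^2$. Call a job \emph{$q$-heavy} if its density is at least $\rho_q$, and let $V_q(t)$ be the total backlog of $q$-heavy jobs. There are at most $\Delta^2$ types, so
\begin{equation}\label{eq:frac}
0\ \le\ c(t)-\sum_{q=1}^d(\rho_q-\rho_{q+1})V_q(t)\ \le\ \Delta^3 .
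\end{equation}
The sum in~\eqref{eq:frac} is the usual fractional cost. Let $V_q^*(t)$ be the value of $V_q(t)$ in a preemptive schedule that does $q$-heavy work whenever there is any. Every schedule has $V_q(t)\ge V_q^*(t)$.

\begin{lemma}\label{lem:prox}
Let $D:=4\Delta^5+3\Delta$. Every optimal regular schedule satisfies $V_q(t)-V^*_q(t)\le D(1+\log_2H)$ for all $q$ and $t$.
\end{lemma}
\begin{proof}
Fix $q$ and $t$, and let $E(s):=V_q(s)-V_q^*(s)$. We have $E(0)=E(H)=0$, and $E$ changes by at most one in each step. If $E(s)<E(s-1)$, then the reference schedule had no $q$-heavy work in the slot before $s$, so $V_q^*(s)=0$.

For an integer $v$ with $0\le v<E(t)$, let $I_v$ be the maximal interval of integers around $t$ on which $E>v$. We claim that $E(s)\ge v+D$ holds for at most half of the points $s\in I_v$. Then $|I_{v+D}|\le|I_v|/2$ whenever $v+D<E(t)$, and the lemma follows from $|I_0|\le H$.

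Write $I_v=\{\alpha+1,\dots,\beta-1\}$. Then $E(\alpha)=v$ and $V_q(\beta)=E(\beta)=v$. We rearrange the schedule in $[\alpha,\beta]$. With preemption, each unit of work done in $[\alpha,\beta]$ is a \emph{piece}. Without preemption, the pieces are the jobs that run entirely in $[\alpha,\beta]$, and the at most two \emph{boundary jobs} running across $\alpha$ or $\beta$ stay in place. We schedule the pieces greedily: whenever the machine is free, start a released piece of highest density. This rule never idles while a piece is waiting, so it finishes the pieces no later than the old schedule. Finally we make the schedule regular, which changes no backlog. We mark the new quantities with a prime. Outside $I_v$ the backlogs are unchanged. For $s\in I_v$ we show
\begin{equation}\label{eq:two}
V'_i(s)\le V_i(s)+\Delta\quad\text{for all } i,\qquad\text{and}\qquad V'_q(s)\le V^*_q(s)+v+3\Delta .
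\end{equation}

Fix $i$. Let $s_0$ be the last time in $[\alpha,s)$ at which the greedy schedule begins an idle slot or a piece that is not $i$-heavy. All $i$-heavy pieces released by $s_0$ are then finished. If there is no such time, let $s_0:=\alpha$. In both cases $V'_i(s_0)\le V_i(s_0)$. During $[s_0,s]$ the new schedule does $i$-heavy work, except during one piece or idle slot and possibly during boundary jobs. The boundary jobs are the same in both schedules, which gives the first inequality.

Now let $i=q$. If such a time $s_0$ exists, the $q$-heavy backlog at $s_0$ consists of at most one boundary job and of work that is still unfinished at time $\beta$. So it is at most $\Delta+v$. Otherwise $V'_q(s_0)=V_q^*(s_0)+v$. In either case, at most $2\Delta$ slots in $[s_0,s]$ are not spent on $q$-heavy work, and only in those slots can $V'_q-V^*_q$ grow. This gives the second inequality.

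By \eqref{eq:frac} and \eqref{eq:two}, $c'(s)-c(s)\le\Delta^3+\rho_1\Delta\le2\Delta^3$ for all $s\in I_v$. If $E(s)\ge v+D$, then also $V'_q(s)-V_q(s)\le3\Delta-D=-4\Delta^5$, and hence $c'(s)-c(s)\le2\Delta^3-4\Delta^3=-2\Delta^3$. The old schedule is optimal, so this happens for at most half of the points.\qed
\end{proof}

The algorithm is a dynamic program over the pairs $(t,x)$, where $t\le H$ and $x$ is a backlog vector with $0\le V_q-V_q^*(t)\le D(1+\log_2 H)$ for all $q$. A transition adds the work released at time $t$, and then either idles or removes one unit of an available type. Without preemption it must choose type $a$ if $x_a$ is not a multiple of $p_a$. A state costs $\sum_aw_a\lceil x_a/p_a\rceil$. By Lemma~\ref{lem:prox}, a cheapest path from $(0,0)$ to $(H,0)$ is an optimal schedule.

The vector $x$ is determined by $V_1,\dots,V_d$ and by the backlogs of all but one type of each density. So the number of states is at most
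\[
(H+1)\cdot(n\Delta+1)^{\tau}\cdot\bigl(D(1+\log_2H)+1\bigr)^{d}.
\]
Since $d\le\Delta^2$, the last factor is at most $n$ times a function of $\Delta$. This proves:

\begin{theorem}\label{thm:alg}
There is a computable function $f$ such that weighted flow time on one machine, with or without preemption, can be minimized with $f(p_{\max},w_{\max})\cdot n^{\tau+3}$ arithmetic operations.
\end{theorem}

With unit weights, distinct types have distinct densities.

\begin{corollary}\label{cor:sumC}
$1|r_j|\sum C_j$ is fixed-parameter tractable for parameter $p_{\max}$.
\end{corollary}

\subsection{Parameters Maximum Processing Time and Maximum Weight}

We now show that ties make the problem hard. Take an instance of \textsc{Bin Filling} and an integer $B\ge1$. Starting at time zero, lay out a \emph{gap} of length $g_1$, then $B$ unit slots, then a gap of length $g_2$, then $B$ unit slots, and so on, ending with $B$ unit slots at a time $T$. Let $t_\ell$ be the start of gap $\ell$. The \emph{base instance} has the following jobs.
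\begin{itemize}
\item An item of size $s$ released at bin $\ell$ becomes a job with $p_j=w_j=s$ and $r_j=t_\ell$.
\item For each unit slot there is a \emph{guard} with $p_j=1$ and $w_j=2$, released at the start of the slot.
\end{itemize}
The total processing time is $T$. A schedule is \emph{tight} if it has no preemption, has no idle time before $T$, and starts every guard at its release date. Tight schedules correspond to fillings together with an order of the items in each bin. Let
\[
\Lambda:=\frac{T^2}{2}+\sum_j\frac{p_j^2}{2}+\sum_{j\text{ guard}}(r_j+1).
\]
This is an integer, as $T=\sum_jp_j$. The next lemma is the standard mean busy time bound; see, e.g.,~\cite{GQSSW}.

\begin{lemma}\label{lem:tight}
Every preemptive schedule of the base instance has $\sum_jw_jC_j\ge\Lambda$, with equality if and only if it is tight.
\end{lemma}
\begin{proof}
Let $\mu_j$ be the integral of $t$ over the times at which job $j$ runs. Then $p_jC_j\ge\mu_j+p_j^2/2$, with equality exactly if $j$ is not preempted. Also $\sum_j\mu_j\ge T^2/2$, with equality exactly if the machine is busy throughout $[0,T]$. Finally, $\sum_jw_jC_j=\sum_jp_jC_j+\sum_{j\text{ guard}}C_j$, and every guard has $C_j\ge r_j+1$.\qed
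\end{proof}

Apply this with $B=1$ to the instance of Lemma~\ref{lem:core}. Then $p_{\max}$, $w_{\max}$ and the number of types are all $O(k)$. Tight schedules are non-preemptive, so the reduction works in both settings.

\begin{theorem}\label{thm:flowW}
Weighted flow time on one machine, with or without preemption, is $\Wone$-hard for parameter $p_{\max}+w_{\max}$. Under ETH it cannot be minimized in time $f(p_{\max},w_{\max})\cdot n^{o(\tau)}$ for any function $f$.
\end{theorem}

\subsection{Hardness for Constant Processing Times or Constant Weights}

By Theorem~\ref{thm:alg}, the problem is polynomial if both $p_{\max}$ and $w_{\max}$ are constant. Neither bound suffices alone.

\begin{theorem}\label{thm:47}
Weighted flow time on one machine, with or without preemption, is strongly $\NP$-hard
\begin{enumerate}
\item[(i)] if all processing times are at most $47$, and also
\item[(ii)] if all weights are at most $47$.
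\end{enumerate}
\end{theorem}

We reduce from \textsc{Exact Cover by 3-Sets} with $\nu$ elements and $\nu$ sets, where each element lies in exactly three sets and $\nu$ is a multiple of three. This problem is $\NP$-complete~\cite{Gonzalez}. We first construct an instance of \textsc{Bin Filling}. Its item sizes are
\[
X=\{35,36\},\qquad Y=\{43,44\},\qquad Z=\{46,47\},\qquad\text{and the \emph{spare} sizes } 39,\ 42 .
\]
We call $36$, $44$ and $47$ \emph{large}. The capacities are $79$, $90$, $139$ and $147$. They require two, two, three and four items, respectively, and the only ways to fill them are
\begin{equation}\label{eq:sums}
\begin{aligned}
79&=35+44=36+43, &\qquad 139&=46+46+47,\\
90&=43+47=44+46, & 147&=3\cdot35+42=3\cdot36+39 .
\end{aligned}
\end{equation}
At bin $1$ we release $\nu/3$ items of size $42$ and $2\nu/3$ items of size $39$. All other items are released in \emph{packets}, at most one at each bin.

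We define the bins by a \emph{plan} that operates on three stacks, named $X$, $Y$ and $Z$ after the sizes they hold. The plan does not distinguish between the items of a packet. It only records from which packets each bin should take its items.
\begin{itemize}
\item The \emph{set bin} of a set $A$ has capacity $147$. Its packet has three items of size $35$ and three of size $36$. The plan pushes them on $X$ and pops three of them. The other three get the labels $(A,e)$ for $e\in A$.
\item A \emph{move bin} from stack $S$ to stack $S'$ has capacity $79$ if $\{S,S'\}=\{X,Y\}$, and capacity $90$ if $(S,S')=(Y,Z)$. Its packet has one item of each size in $S'$. The plan pushes both on $S'$, and pops one item from $S$ and one from $S'$. The new top item of $S'$ inherits the label of the item popped from $S$.
\item An \emph{element bin} has capacity $139$ and no packet. The plan pops three items from $Z$.
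\end{itemize}
The set bins come first. Then we treat the elements $e$ one by one. For each of the three labels $(A,e)$, we use move bins between $X$ and $Y$ until this label is on top of $Y$, and then move it to $Z$. After that comes the element bin of $e$. There are $O(\nu^2)$ bins, and the stacks end up empty.

To check the total size, count every item of a packet with the average size $35.5$, $43.5$ or $46.5$. The plan then fills each move bin exactly, exceeds each element bin by $0.5$, and leaves $40.5$ in each set bin. The balance $40\nu$ is the total size of the spare items.

A filling is \emph{orderly} if every bin takes as many items from each packet as in the plan.

\begin{lemma}\label{lem:orderly}
An orderly filling exists if and only if there is an exact cover.
\end{lemma}
\begin{proof}
Consider an orderly filling. By~\eqref{eq:sums}, a set bin takes three items of equal size from its packet. Call the set \emph{chosen} if the other three are large. A move bin contains exactly one large item. So the item it takes from $S$ is large if and only if the item it leaves in its own packet is large. Hence the item with label $(A,e)$ in the element bin of $e$ is large if and only if $A$ is chosen. That bin contains exactly one large item, so the chosen sets form an exact cover.

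Conversely, an exact cover fills all bins by the same rules. Its $\nu/3$ sets use the items of size $42$, and the other sets use those of size $39$.\qed
\end{proof}

It remains to enforce that the filling is orderly. Give each item $j$ in the packet of bin $\ell$ the \emph{rank} $u_j:=\ell$. Spare items and guards have rank $0$. Let $U:=\sum_ju_j$, and let $\ell(j)$ be the bin of item $j$ in a given filling.

\begin{lemma}\label{lem:rank}
Let $\varphi(1),\dots,\varphi(N)$ satisfy $\varphi(\ell+1)-\varphi(\ell)\ge B$, and let $\Phi$ be the value of $\sum_ju_j\varphi(\ell(j))$ in the plan. This sum equals $\Phi$ for every orderly filling, and it is at least $\Phi+B$ for every other filling.
\end{lemma}
\begin{proof}
Fix a stack $S$, a rank $\theta\ge1$ and a bin $\ell$. By~\eqref{eq:sums}, every filling puts as many items of $S$ into each bin as the plan does. We claim that the plan puts the largest possible number of items of $S$ with rank at least $\theta$ into bins $1,\dots,\ell$.

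Let $\ell_0\le\ell$ be the last bin in which the plan pops an item of rank below $\theta$ from $S$, or $0$ if there is none. Ranks do not decrease towards the top of a stack. So in bins $1,\dots,\ell_0$ the plan uses all items of $S$ of rank at least $\theta$ released so far. In bins $\ell_0+1,\dots,\ell$ it takes only such items from $S$. This proves the claim. Now
\[
\sum_ju_j\varphi(\ell(j))=U\varphi(N)-\sum_{\theta\ge1}\sum_{\ell<N}\bigl(\varphi(\ell+1)-\varphi(\ell)\bigr)\cdot\bigl|\{j: u_j\ge\theta,\ \ell(j)\le\ell\}\bigr| .
\]
By the claim, none of the cardinalities exceeds its value in the plan. They all agree with the plan exactly if the filling is orderly.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:47}]
Take the base instance with $B:=147U+1$. Its processing times and weights are at most $47$. We perturb it in two ways. In both, all numbers are polynomial in $\nu$, and we show that a threshold can be met if and only if an orderly filling exists. The schedule that meets it is non-preemptive, so Lemma~\ref{lem:orderly} gives hardness in both settings.

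(i) Let $\varphi(\ell):=t_\ell$ and $K:=\Phi+B$. Replace the weights by $w'_j:=Kw_j+u_j$, and ask whether $\sum_jw'_jC_j<K\Lambda+\Phi+B$ is possible. We may assume integer completion times. By Lemma~\ref{lem:tight}, a schedule that is not tight costs at least $K(\Lambda+1)$ and fails. A tight schedule costs $K\Lambda+\sum_ju_jC_j$, where $0\le C_j-\varphi(\ell(j))\le147$ for every item $j$. By Lemma~\ref{lem:rank}, it succeeds exactly if its filling is orderly.

(ii) Let $W:=\sum_jw_j$ and $K:=4UW+1$. Keep the weights, and set
\[
p'_j:=Kp_j-u_j,\qquad r'_j:=\max\{0,\,Kr_j-U\}.
\]
Let $\varphi(\ell):=\sum_{i<\ell}(g_i+2B)$, which is the total weight before gap $\ell$ in a tight schedule. We ask for a schedule of the new instance with
\begin{equation}\label{eq:threshold}
\sum_jw_jC'_j<K\Lambda-UW+\Phi+B .
\end{equation}
Since $\varphi(N)+2B\le W$, the right-hand side is at most $K\Lambda$.

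First take a tight schedule of the base instance, with completion times $C_j$ and job order $\prec$. Run the new jobs in this order without idle time. Each job starts at most $U$ before $K$ times its old start time, so the release dates are respected. The cost is
\begin{equation}\label{eq:ordercost}
\sum_jw_j\Bigl(KC_j-\sum_{i\preceq j}u_i\Bigr)=K\Lambda-UW+\sum_iu_i\sum_{j\prec i}w_j .
\end{equation}
For an item $i$, the inner sum on the right lies between $\varphi(\ell(i))$ and $\varphi(\ell(i))+147$. By Lemma~\ref{lem:rank}, this cost satisfies~\eqref{eq:threshold} exactly if the filling is orderly.

Conversely, take a preemptive schedule that satisfies~\eqref{eq:threshold}. Delay it by $U$, and prolong each job $j$ by $u_j$ at its completion, pushing all later work back. This is a schedule of the base instance with time scaled by $K$. Hence the base instance has a schedule with integer completion times $C_j$ such that $KC_j\le C'_j+2U$ for all $j$. Then
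\[
0\ \le\ \sum_jw_j(C'_j+2U-KC_j)\ \le\ 2UW-K\Bigl(\sum_jw_jC_j-\Lambda\Bigr).
\]
As $K>2UW$, this base schedule is tight. Every term of the middle sum is non-negative, so $|C'_j-KC_j|\le2UW<K/2$ for all $j$. Thus both schedules complete the jobs in the same order $\prec$. Since $C'_j\ge\sum_{i\preceq j}p'_i$, the value~\eqref{eq:ordercost} is at most $\sum_jw_jC'_j$. Therefore the filling is orderly.\qed
\end{proof}

\section{Classification of the Standard Objectives}
\label{sec:class}

We now consider the non-preemptive problems on one machine and on identical machines, with and without release dates. The objectives are the makespan, the maximum lateness, and the weighted and unweighted sums of completion times $C_j$, tardy job indicators $U_j$, and tardiness values $T_j=\max\{0,C_j-d_j\}$. Two more short reductions are needed.

\begin{lemma}\label{lem:tardiness}
$1||\sum w_jT_j$ is $\Wone$-hard for parameter $p_{\max}+w_{\max}$.
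\end{lemma}
\begin{proof}
Take the base instance used for Theorem~\ref{thm:flowW}, and replace each release date by the due date $d_j:=r_j+p_j$. As in Lemma~\ref{lem:tight},
\[
\sum_jw_jT_j\ \ge\ \sum_jp_j(C_j-d_j)+\sum_{j\text{ guard}}T_j\ \ge\ \frac12\Bigl(\sum_jp_j\Bigr)^2+\sum_j\frac{p_j^2}{2}-\sum_jp_jd_j .
\]
Equality holds exactly if there is no idle time, no job finishes before its due date, and no guard finishes after it. This says that the schedule is tight.\qed
\end{proof}

\begin{lemma}\label{lem:parallelsum}
$P|r_j|\sum C_j$ is $\Wone$-hard for parameter $p_{\max}$, and strongly $\NP$-hard with two processing times.
\end{lemma}
\begin{proof}
Take a makespan instance from Theorem~\ref{thm:makespanW} or Theorem~\ref{thm:two}, with $n$ jobs, $m$ machines and bound $T$. In both cases $T$ is polynomially bounded and no release date exceeds $T$. Let $p$ be one of its processing times and let $K:=nT+1$. For $i=1,\dots,K$ add a batch of $m$ jobs of length $p$, released at time $T+(i-1)p$. If makespan $T$ is achievable for the original jobs, the total flow time can be made at most $Kmp+nT$.

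Otherwise, every schedule has some original work left at time $T$. Then for each $i\le K$, some job that is original or belongs to the first $i$ batches is unfinished at time $T+ip$. Charge $i$ to this job. An original job with $c$ charges has flow time at least $c$. An added job with $c\ge1$ charges has flow time at least $cp+1\ge p+c$. So the total flow time is at least $Kmp+K$.\qed
\end{proof}

\begin{table}[t]
\centering
\setlength{\tabcolsep}{5pt}
\begin{tabular}{lcccccccc}
\toprule
 & $C_{\max}$ & $\sum C_j$ & $\sum w_jC_j$ & $L_{\max}$ & $\sum U_j$ & $\sum w_jU_j$ & $\sum T_j$ & $\sum w_jT_j$\\
\midrule
$1||$ & $\FPT$ & $\FPT$ & $\FPT$ & $\FPT$ & $\FPT$ & $\FPT$ & $\FPT$ & hard$^*$\\
$1|r_j|$ & $\FPT$ & $\FPT^*$ & hard$^*$ & hard & hard & hard & hard & hard\\
$P||$ & $\FPT$ & $\FPT$ & $\FPT$ & hard$^*$ & hard$^*$ & hard$^*$ & hard$^*$ & hard$^*$\\
$P|r_j|$ & hard$^*$ & hard$^*$ & hard$^*$ & hard & hard & hard & hard & hard\\
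\bottomrule
\end{tabular}
\medskip
\caption{Non-preemptive problems for parameter $p_{\max}+w_{\max}$. Here ``hard'' means $\Wone$-hard, and a star marks the entries proved in this paper.}
\label{tab:class}
\end{table}

\begin{theorem}
For parameter $p_{\max}+w_{\max}$, the 32 problems are classified as in Table~\ref{tab:class}. Moreover, all thirteen hard problems on identical machines are strongly $\NP$-hard with two processing times and unit weights.
\end{theorem}
\begin{proof}
The first five problems in the first row, as well as $1|r_j|C_{\max}$ and $P||\sum C_j$, have classical polynomial time algorithms; see~\cite{LLRS}. The problems $1||\sum w_jU_j$ and $1||\sum T_j$ are solvable in time polynomial in $n$ and $p_{\max}$~\cite{LM,Lawler77}. The problem $P||C_{\max}$ is $\FPT$ for $p_{\max}$~\cite{MW}, and $P||\sum w_jC_j$ is $\FPT$ for $p_{\max}+w_{\max}$~\cite{KK}. Corollary~\ref{cor:sumC} gives the last positive entry.

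An algorithm for any of the five due date objectives decides whether all due dates can be met. With release dates, this is $\NP$-hard on one machine for $p_j\in\{2,3\}$~\cite{EW}, which gives the unstarred hard entries. On identical machines without release dates, it is the deadline form of $P|r_j|C_{\max}$, so Theorems~\ref{thm:makespanW} and~\ref{thm:two} apply. These two theorems, Theorem~\ref{thm:flowW}, and Lemmas~\ref{lem:tardiness} and~\ref{lem:parallelsum} give the remaining claims.\qed
\end{proof}

\section{Discussion and Future Directions}

On identical machines, small processing times and weights make a standard non-preemptive problem fixed-parameter tractable exactly when it has neither release dates nor due dates, assuming $\FPT\ne\Wone$. For weighted flow time on one machine, the obstacle is the presence of many job types with equal density.

Several questions remain. We did not try to minimize the constant $47$ in Theorem~\ref{thm:47}. Preemptive flow time with a single weight is solved by always running the job with the shortest remaining processing time, and we do not know whether two weights already make it $\NP$-hard. It would also be interesting to extend Lemma~\ref{lem:prox} to several machines, which might show that $P|r_j|\sum C_j$ is $\FPT$ for $m+p_{\max}$. Finally, Table~\ref{tab:class} has a counterpart with preemption. Our reductions for identical machines rely on indivisible jobs, so it will need different arguments.

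\end{document}
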